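\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\opC}{\mathcal C}
\newcommand{\perm}{\mathfrak S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Asymptotics of Discrete Schr\"odinger Bridges\\ via Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

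\begin{abstract}
Take two independent samples of size $N$, give each matching between them a Gibbs
weight, and average the matchings. Harchaoui, Liu and Pal proved that the resulting
coupling converges to the Schr\"odinger bridge. They also found the limit law of its
normalizing constant and its error terms of orders $N^{-1/2}$ and $N^{-1}$. We give a
short proof of all these results, with weaker integrability assumptions for both
error terms. The two error terms come from one application of the Cauchy--Schwarz
inequality, which shows that symmetrization gains a factor $N^{-1/2}$ for each
centered variable. The limit law of the normalizing constant comes from its second
moment and the ordinary central limit theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_N\sim P$ and $Y_1,\dots,Y_N\sim Q$ be independent random points of
$\R^d$. Fix a coupling $\mu$ of $P$ and $Q$ with a density $\xi$ relative to
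$P\otimes Q$. Give the matching $\sigma\in\perm_N$ the weight
$\prod_i\xi(X_i,Y_{\sigma_i})$, and define
\begin{equation}\label{eq:def}
 D_N:=\frac1{N!}\sum_{\sigma\in\perm_N}\prod_{i=1}^N\xi(X_i,Y_{\sigma_i}),
 \qquad
 \hat\mu^N:=\sum_{\sigma\in\perm_N}
 \frac{\prod_{i}\xi(X_i,Y_{\sigma_i})}{N!\,D_N}\cdot
 \frac1N\sum_{j=1}^N\delta_{(X_j,Y_{\sigma_j})}.
\end{equation}
The random measure $\hat\mu^N$ is a coupling of the two empirical distributions. If
$D_N=0$, we take it to be their product. Harchaoui, Liu and Pal \cite{HLP} determined
the behavior of $\hat\mu^N$ as $N\to\infty$, up to and including order $N^{-1}$. This
paper gives a simpler proof of their theorems.

\paragraph{Schr\"odinger bridges.}
The motivating example starts from a continuous cost $c\ge0$ and a temperature
$\epsilon>0$ for which
\[
 \mathbf C_\epsilon(P,Q):=\min_{\nu}
 \Big[\int c\,d\nu+\epsilon\,\mathrm{KL}(\nu\mid P\otimes Q)\Big]
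\]
is finite, the minimum being over couplings of $P$ and $Q$. The minimizer $\mu$ is
the static Schr\"odinger bridge. Its density is
$\xi(x,y)=\exp\{(a_\epsilon(x)+b_\epsilon(y)-c(x,y))/\epsilon\}$ for some measurable
$a_\epsilon,b_\epsilon$ \cite{Csiszar,RT}. These two functions cancel from
$\hat\mu^N$, which is then the Gibbs average of all matchings for the cost $c$, known
as the discrete Schr\"odinger bridge.

\paragraph{The original proof.}
In \cite{HLP}, each error is written as a ratio with denominator $D_N$. The numerator
and the denominator are treated as U-statistics of infinite order. Their Hoeffding
components are bounded by integrating around each cycle of a permutation, and the
bounds are summed with the generating function of the number of cycles. The second
order term needs further cycle estimates for kernels of three and four variables, and
a system of operator identities. The limit of $D_N$ needs two truncations, the limit
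theory of degenerate U-statistics of every order, and Mehler's formula.

We keep three ideas from \cite{HLP}: the ratio, the reading of $D_N$ as a likelihood
ratio, and the linear system \eqref{eq:system} for the first order term. The other
steps just listed are not needed. One inequality, Proposition~\ref{prop:key},
replaces all the remainder estimates, and its proof involves no cycles. The second
order term then results from exchanging two variables.

\paragraph{Broken samples and second moments.}
The variable $D_N$ is also the likelihood ratio of the broken sample problem. Bai and
Hsing \cite{BH} computed its second moment using P\'olya's cycle index, and Jiao, Wu
and Xu \cite{JWX} extended the computation to unequal sample sizes. We read this
moment off the singular value decomposition of a symmetric tensor power, which is
standard multilinear algebra \cite[Chapter~I]{Bhatia}. Identifying the limit of a
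likelihood ratio through statistics that exhaust its second moment is the idea of
small subgraph conditioning, due to Robinson and Wormald \cite{RW} and Janson
\cite{Janson}; see \cite{BM} for its use in Gaussian limits. The statistics to which
we apply this idea appear in \cite{JWX}, where tests built on them are shown to
approach the power of the likelihood ratio test. We prove here everything that we
need from these sources.

\paragraph{Mallows models and entropic transport.}
For deterministic points, Pal \cite{Pal} conjectured that the analogue of $D_N$ has a
limit given by a Fredholm determinant. Versions of this are proved in
\cite{Tripathi,OS,DLP}, and \cite{DLP} also proves a central limit theorem for the
Gibbs permutation. Those results concern bounded costs. Here the points are random,
and $\xi$ may vanish or be unbounded. A central limit theorem for the Sinkhorn plan,
which is a different estimator of $\mu$, is proved in \cite{GLN}.

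\subsection{Main results}

We write $\E$ for expectation in the model above, and $\E_\mu$ for expectation when
the pairs $(X_i,Y_i)$ are i.i.d.\ with law $\mu$. An unmarked norm $\norm\cdot$ is the
$L^2$ norm under $\E$, or under the relevant product of copies of $P$ and $Q$. A
function is \emph{centered} in one of its variables if its integral in that variable,
against $P$ or $Q$, vanishes for almost all values of the others. We denote by
$L^2_0(P)$ and $L^2_0(Q)$ the spaces of mean-zero functions, and by
$L^2_{0,0}=L^2_0(P)\otimes L^2_0(Q)$ the space of functions in $L^2(P\otimes Q)$ that
are centered in both variables. The conditional expectations under $\mu$ are the
contractions
\[
 \A f(y):=\int f(x)\xi(x,y)\,dP(x),\qquad \A^*g(x):=\int g(y)\xi(x,y)\,dQ(y).
\]
The following is Assumption~1 of \cite{HLP}. It is in force throughout.

\begin{assumption}
The density $\xi$ belongs to $L^2(P\otimes Q)$, and its singular value decomposition
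\begin{equation}\label{eq:svd}
 \xi=\sum_{k\ge0}s_k\,\alpha_k\otimes\beta_k,\qquad s_0=1,\quad\alpha_0=\beta_0=1,
\end{equation}
satisfies $0\le s_k\le s_1<1$ for all $k\ge1$.
\end{assumption}

Here $(\alpha_k)_{k\ge0}$ and $(\beta_k)_{k\ge0}$ are orthonormal bases\footnote{A
common index set can always be arranged. Attach to every point an independent uniform
coordinate on which no function depends. The null spaces of $\A$ and $\A^*$ are then
both infinite-dimensional.} of $L^2(P)$ and $L^2(Q)$. Thus $\A\alpha_k=s_k\beta_k$,
$\A^*\beta_k=s_k\alpha_k$ and $\sum_ks_k^2<\infty$. For a real function
$\eta\in L^1(\mu)$, put
\[
 T_N=T_N(\eta):=\int\eta\,d\hat\mu^N,\qquad\theta:=\int\eta\,d\mu .
\]
Finally, let $U_1,V_1,U_2,V_2,\dots$ be independent standard normal variables.

\paragraph{Consistency.}
The first results describe the limits of $\hat\mu^N$ and of its denominator.

\begin{theorem}\label{thm:consistency}
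For every $\eta\in L^1(\mu)$, $T_N\to\theta$ in probability. Moreover,
$\hat\mu^N\to\mu$ weakly, in probability.
\end{theorem}

\begin{theorem}\label{thm:denominator}
The variables $D_N$ converge in law to
\begin{equation}\label{eq:D}
 D:=\prod_{k\ge1}\frac1{\sqrt{1-s_k^2}}
 \exp\Big\{\frac{2s_kU_kV_k-s_k^2(U_k^2+V_k^2)}{2(1-s_k^2)}\Big\}.
\end{equation}
Moreover, $D>0$ almost surely, and $\E D_N^2\le\E D^2<\infty$ for all $N$.
\end{theorem}

\begin{corollary}\label{cor:partition}
When $\mu$ is the Schr\"odinger bridge,
\[
 \frac1N\log\Big[\frac1{N!}\sum_{\sigma\in\perm_N}
 e^{-\sum_ic(X_i,Y_{\sigma_i})/\epsilon}\Big]
 \longrightarrow-\frac1\epsilon\mathbf C_\epsilon(P,Q)\quad\text{in probability.}
\]
\end{corollary}

\paragraph{First order chaos.}
For $\eta\in L^2(\mu)$, let $\eta_{1,0}\in L^2_0(P)$ and $\eta_{0,1}\in L^2_0(Q)$ be
the conditional expectations of $\eta-\theta$ under $\mu$:
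\[
 \eta_{1,0}(x):=\int(\eta(x,y)-\theta)\xi(x,y)\,dQ(y),\qquad
 \eta_{0,1}(y):=\int(\eta(x,y)-\theta)\xi(x,y)\,dP(x).
\]
The map $(f,g)\mapsto(\A^*g,\A f)$ has norm $s_1<1$ on $L^2_0(P)\times L^2_0(Q)$.
Hence the system
\begin{equation}\label{eq:system}
 f+\A^*g=\eta_{1,0},\qquad \A f+g=\eta_{0,1}
\end{equation}
has a unique solution in that space. Elimination gives
\[
 f=(I-\A^*\A)^{-1}(\eta_{1,0}-\A^*\eta_{0,1}),\qquad
 g=(I-\A\A^*)^{-1}(\eta_{0,1}-\A\eta_{1,0}).
\]

\begin{theorem}\label{thm:first}
For every $\eta\in L^2(\mu)$,
\[
 T_N-\theta=\frac1N\sum_{i=1}^N\big[f(X_i)+g(Y_i)\big]+o_p(N^{-1/2}).
\]
\end{theorem}

\begin{corollary}\label{cor:clt}
For every $\eta\in L^2(\mu)$, $\sqrt N(T_N-\theta)$ converges in law to
$\mathcal N(0,\varsigma^2)$, where $\varsigma^2:=\norm f^2+\norm g^2$.
\end{corollary}

\paragraph{Second order chaos.}
The operator $\opC:=(I-\A^*\A)\otimes(I-\A\A^*)$ multiplies $\alpha_k\otimes\beta_l$
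by $(1-s_k^2)(1-s_l^2)$. It is therefore a contraction of $L^2_{0,0}$ with a bounded
inverse. For $w\in L^2_{0,0}$, let $\B w(x,y):=(\A\otimes\A^*)w(y,x)$, and define
\begin{gather*}
 w_{2,0}:=-(I\otimes\A^*)w,\qquad w_{0,2}:=-(\A\otimes I)w,\qquad
 w_{1,1'}:=(I+\B)w,\qquad\vartheta(w):=\int w_{1,1'}\,d\mu,\\
 \Lambda_N(w):=\sum_{i\ne j}\big[w_{2,0}(X_i,X_j)+w_{0,2}(Y_i,Y_j)\big]
 +\sum_{i,j}w_{1,1'}(X_i,Y_j).
\end{gather*}
If $\varsigma^2=0$, then $\eta_{1,0}=\eta_{0,1}=0$ by \eqref{eq:system}. In that case
$(\eta-\theta)\xi$ is centered in both variables.

\begin{theorem}\label{thm:second}
Let $\eta\in L^2(\mu)$ satisfy $\eta\xi\in L^2(P\otimes Q)$ and $\varsigma^2=0$. Put
$w:=\opC^{-1}((\eta-\theta)\xi)$. Then
\[
 T_N-\theta+\frac{\vartheta(w)}N=\frac{\Lambda_N(w)}{N(N-1)}+o_p(N^{-1}).
\]
\end{theorem}

\begin{corollary}\label{cor:chaos}
In the setting of Theorem~\ref{thm:second}, write
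$(\eta-\theta)\xi=\sum_{k,l\ge1}\gamma_{kl}\,\alpha_k\otimes\beta_l$. Then
$N(T_N-\theta)+\vartheta(w)$ converges in law to the mean-zero, $L^2$-convergent
series
\[
 \sum_{k,l\ge1}\frac{\gamma_{kl}\,G_{kl}}{(1-s_k^2)(1-s_l^2)},\qquad
 G_{kl}:=(U_k-s_kV_k)(V_l-s_lU_l)+2s_k\mathbf 1\{k=l\}.
\]
\end{corollary}

\begin{remark}
These seven statements contain the seven main statements of the arXiv version of
\cite{HLP}, where $w_{2,0},w_{0,2},w_{1,1'},\vartheta(w)$ are called
$\eta_{2,0},\eta_{0,2},\eta_{1,1'},\theta_{1,1'}$. Two hypotheses have been dropped.
In \cite{HLP}, Theorem~\ref{thm:first} and its corollary also assume
$\eta\xi\in L^2(P\otimes Q)$. Theorem~\ref{thm:second} and its corollary also assume
$\xi\in L^{2q}(P\otimes Q)$ and $w\in L^{2q/(q-2)}(P\otimes Q)$ for some
$q\in[2,\infty]$.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:weak} introduces the symmetrization operator and deduces consistency
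from Theorem~\ref{thm:denominator}. Section~\ref{sec:chaos} states
Proposition~\ref{prop:key} and derives both expansions from it.
Section~\ref{sec:analysis} proves Proposition~\ref{prop:key} and
Theorem~\ref{thm:denominator}. From Section~\ref{sec:weak} it uses only the
definitions and the identities \eqref{eq:basic}.

Besides the law of large numbers, the central limit theorem, martingale convergence
and Kolmogorov's zero--one law, we use the following standard \emph{approximation
principle} \cite[Theorem~3.2]{Billingsley}. Suppose that $W_{N,K}\to W_{\infty,K}$ in
law for each $K$, that $W_{\infty,K}\to W$ in $L^2$, and that
$\lim_K\limsup_N\norm{W_N-W_{N,K}}=0$. Then $W_N\to W$ in law.

\section{Weak Convergence and Symmetrization}\label{sec:weak}

For a function $W$ of the two samples, let
\[
 \Sym W:=\frac1{(N!)^2}\sum_{\tau,\sigma\in\perm_N}
 W(X_{\tau_1},Y_{\sigma_1},\dots,X_{\tau_N},Y_{\sigma_N}).
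\]
Each summand has the law of $W$. So $\Sym$ preserves expectations and is a contraction
in $L^1$ and in $L^2$. Permuting the $X$'s or the $Y$'s in $W$ does not change
$\Sym W$. Call $G$ \emph{symmetric} if it is invariant under all such permutations;
then $\Sym(GW)=G\Sym W$. For a function $F$ of $m\le N$ pairs, define
\[
 \br F_m:=\Sym\Big[F(X_1,Y_1,\dots,X_m,Y_m)\prod_{i=m+1}^N\xi(X_i,Y_i)\Big].
\]

Let $\Xi:=\prod_{i=1}^N\xi(X_i,Y_i)$, which is the density of $\mu^{\otimes N}$, and
let $\bar\eta:=\frac1N\sum_i\eta(X_i,Y_i)$. Directly from \eqref{eq:def}, for bounded
symmetric $G$,
\begin{equation}\label{eq:basic}
 D_N=\Sym\Xi,\qquad D_NT_N(\eta)=\Sym(\bar\eta\,\Xi)=\br{\eta\xi}_1,\qquad
 \E[D_NG]=\E[\Xi\,G]=\E_\mu G.
\end{equation}
Since $\Sym$ contracts $L^1$,
\begin{equation}\label{eq:L1}
 \E\big|D_N(T_N(\eta)-\theta)\big|\le\E_\mu|\bar\eta-\theta|
 \le N^{-1/2}\norm\eta_{L^2(\mu)}.
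\end{equation}
Theorem~\ref{thm:denominator} lets us remove the factor $D_N$ from such bounds. For
any random variables $R_N$,
\begin{equation}\label{eq:divide}
 \E|D_NR_N|\to0\quad\Longrightarrow\quad R_N\to0\text{ in probability}.
\end{equation}
Indeed, $\Prob(|R_N|>t)\le\Prob(D_N\le\delta)+\E|D_NR_N|/(t\delta)$ for all
$t,\delta>0$. The upper limit of the right side is at most $\Prob(D\le\delta)$, which
tends to $0$ with $\delta$. The implication \eqref{eq:divide} plays the part of the
contiguity theorem in \cite{HLP}.

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
For $\eta\in L^1(\mu)$, the middle term of \eqref{eq:L1} tends to $0$ by the law of
large numbers in $L^1$. So $T_N\to\theta$ in probability by \eqref{eq:divide}. The
second claim follows because countably many bounded continuous functions determine
weak convergence on $\R^{2d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partition}]
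The function $\eta(x,y):=a_\epsilon(x)+b_\epsilon(y)$ equals $c+\epsilon\log\xi$. It
is thus $\mu$-integrable, with $\theta=\mathbf C_\epsilon(P,Q)$. Its average along
every matching is $T_N(\eta)$, so the quantity in the corollary equals
$N^{-1}\log D_N-T_N(\eta)/\epsilon$. Apply Theorems~\ref{thm:consistency}
and~\ref{thm:denominator}.
\end{proof}

\section{Chaos Expansions and Their Limit Laws}\label{sec:chaos}

Both expansions rest on the next inequality, which is proved in
Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
Let $F\in L^2((P\otimes Q)^m)$ be centered in each of $r$ of its $2m$ variables. Then,
for all $N\ge m$,
\[
 \norm{\br F_m}\le C\,N^{-r/2}\norm F,
\]
where $C$ depends only on $\xi$ and $m$.
\end{proposition}

We apply it through the following splitting. If $\zeta$ is bounded and
$\int\zeta\,d\mu=0$, then
\begin{equation}\label{eq:split}
 (\zeta\xi)(x,y)=\zeta_{1,0}(x)+\zeta_{0,1}(y)+\zeta^\circ(x,y)
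 \qquad\text{with }\zeta^\circ\in L^2_{0,0}.
\end{equation}
This holds because $\zeta\xi$ is square integrable and its two marginal integrals are
the mean-zero functions $\zeta_{1,0}$ and $\zeta_{0,1}$.

\subsection{First order chaos}

\begin{proof}[Proof of Theorem~\ref{thm:first} and Corollary~\ref{cor:clt}]
Let $\tilde\eta(x,y):=\eta(x,y)-\theta-f(x)-g(y)$, an element of $L^2(\mu)$. The
marginals of $\hat\mu^N$ are the empirical distributions, so the remainder in the
theorem is $T_N(\tilde\eta)$. By \eqref{eq:system}, both conditional expectations of
$\tilde\eta$ under $\mu$ vanish.

Given $\delta>0$, choose a bounded $\zeta$ with $\int\zeta\,d\mu=0$ and
$\norm{\tilde\eta-\zeta}_{L^2(\mu)}\le\delta$. Conditional expectation is a
contraction, so $\norm{\zeta_{1,0}}\le\delta$ and $\norm{\zeta_{0,1}}\le\delta$. By
\eqref{eq:basic} and \eqref{eq:split},
\[
 D_NT_N(\tilde\eta)=D_NT_N(\tilde\eta-\zeta)
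 +\br{\zeta_{1,0}}_1+\br{\zeta_{0,1}}_1+\br{\zeta^\circ}_1 .
\]
Bound the first term by \eqref{eq:L1}, and the other three by
Proposition~\ref{prop:key} with $r=1,1,2$. This gives
\[
 \sqrt N\,\E|D_NT_N(\tilde\eta)|\le\delta+2C\delta+CN^{-1/2}\norm{\zeta^\circ}.
\]
Let $N\to\infty$ and then $\delta\to0$. The theorem follows from \eqref{eq:divide},
and the corollary from the central limit theorem.
\end{proof}

\subsection{Second order chaos}

Let $w\in L^2_{0,0}$. The kernels $w_{2,0}$, $w_{0,2}$ and $w_{1,1'}$ are centered in
both variables, and their norms are at most $\norm w$, $\norm w$ and $2\norm w$. Two
summands of $\Lambda_N(w)$ are therefore orthogonal unless they involve the same two
sample points. Hence $\norm{\Lambda_N(w)}^2\le(2+2+4)N^2\norm w^2$, and
\begin{equation}\label{eq:Lambda}
 \norm{\Lambda_N(w)}\le3N\norm w,\qquad|\vartheta(w)|\le2\norm\xi\,\norm w .
\end{equation}

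\begin{proof}[Proof of Theorem~\ref{thm:second}]
For $N\ge2$ and any $w\in L^2_{0,0}$, put
\[
 \Delta_N(w):=N\br{\opC w}_1-D_N\Big[\frac{\Lambda_N(w)}{N-1}-\vartheta(w)\Big].
\]
For the $w$ of the theorem, $\br{\opC w}_1=D_N(T_N-\theta)$. By \eqref{eq:divide}, it
suffices to prove that $\E|\Delta_N(w)|\to0$ for every $w\in L^2_{0,0}$.

\emph{Step 1. Reduction to products.}
The map $\Delta_N$ is linear. Proposition~\ref{prop:key} with $r=2$, the bounds
\eqref{eq:Lambda} and $\norm{D_N}\le\norm D$ give $\E|\Delta_N(w)|\le C'\norm w$,
with $C'$ independent of $N$. It is thus enough to treat a family with dense span. We
take $w=u\otimes v$, where $u\in L^2_0(P)$ and $v\in L^2_0(Q)$ are bounded. Then
\begin{equation}\label{eq:kernels}
 w_{2,0}=-u\otimes\A^*v,\qquad w_{0,2}=-\A u\otimes v,\qquad
 w_{1,1'}=u\otimes v+\A^*v\otimes\A u .
\end{equation}
Define two bounded functions with $\mu$-mean zero,
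\[
 \varphi(x,y):=u(x)-\A u(y),\qquad\psi(x,y):=v(y)-\A^*v(x),
\]
and let $F:=(\varphi\xi)(x_1,y_1)\,(\psi\xi)(x_2,y_2)$. We evaluate $\br F_2$ in two
ways.

\emph{Step 2. Exchange of two variables.}
Write $h:=\opC w$. We have $\varphi_{0,1}=\psi_{1,0}=0$, while
$\varphi_{1,0}=(I-\A^*\A)u$ and $\psi_{0,1}=(I-\A\A^*)v$. So
$h=\varphi_{1,0}\otimes\psi_{0,1}$, and \eqref{eq:split} gives
\[
 F=\big[\varphi_{1,0}(x_1)+\varphi^\circ(x_1,y_1)\big]
   \big[\psi_{0,1}(y_2)+\psi^\circ(x_2,y_2)\big].
\]
Thus $F-h(x_1,y_2)$ is a sum of three square integrable functions, each centered in
at least three variables. Also, $h(x_1,y_1)[\xi(x_2,y_2)-1]$ is square integrable and
centered in all four variables. Let $\approx$ denote equality up to $O(N^{-3/2})$ in
$L^2$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:swap}
 \br F_2\approx\br{h(x_1,y_2)}_2=\br{h(x_1,y_1)}_2
 \approx\br{h(x_1,y_1)\xi(x_2,y_2)}_2=\br h_1 .
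\end{equation}
The first equality holds because exchanging $Y_1$ and $Y_2$ does not affect $\Sym$.

\emph{Step 3. An exact identity.}
Expanding the product and using \eqref{eq:kernels}, we find
\[
 \sum_{i\ne j}\varphi(X_i,Y_i)\,\psi(X_j,Y_j)=\Lambda_N(w)-\sum_iw_{1,1'}(X_i,Y_i).
\]
Multiply by $\Xi$ and apply $\Sym$. Since $\Lambda_N(w)$ is symmetric,
\eqref{eq:basic} yields
\[
 N(N-1)\br F_2=D_N\big[\Lambda_N(w)-N\,T_N(w_{1,1'})\big].
\]
Consequently
\[
 \Delta_N(w)=N\big(\br h_1-\br F_2\big)
 +D_N\Big[\vartheta(w)-\frac N{N-1}T_N(w_{1,1'})\Big].
\]
Both terms are $O(N^{-1/2})$ in $L^1$. For the first this is \eqref{eq:swap}. For the
second it follows from $\E D_N=1$ and from \eqref{eq:L1}, applied to the bounded
function $w_{1,1'}$.
\end{proof}

For $k\ge1$, define the symmetric statistics
\begin{equation}\label{eq:UV}
 U_k^N:=\frac1{\sqrt N}\sum_{i=1}^N\alpha_k(X_i),\qquad
 V_k^N:=\frac1{\sqrt N}\sum_{i=1}^N\beta_k(Y_i).
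\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For $k,l\ge1$, the definition of $\Lambda_N$ gives
\[
 \frac{\Lambda_N(\alpha_k\otimes\beta_l)}N=(U_k^N-s_kV_k^N)(V_l^N-s_lU_l^N)
 +\frac1N\sum_{i=1}^N\big[s_l(\alpha_k\alpha_l)(X_i)+s_k(\beta_k\beta_l)(Y_i)\big].
\]
Suppose first that $w=\sum t_{kl}\,\alpha_k\otimes\beta_l$ is a finite sum. By the
central limit theorem and the law of large numbers, $\Lambda_N(w)/N$ converges in law
to $\sum t_{kl}G_{kl}$. This limit has mean zero, and its norm is at most $3\norm w$
by \eqref{eq:Lambda} and Fatou's lemma. Hence $\sum t_{kl}G_{kl}$ converges in $L^2$
for every $w\in L^2_{0,0}$. By \eqref{eq:Lambda} and the approximation principle, the
convergence in law extends to all such $w$. Now apply Theorem~\ref{thm:second}, where
$t_{kl}=\gamma_{kl}/[(1-s_k^2)(1-s_l^2)]$.
\end{proof}

\section{Analysis of Symmetrized Products and the Denominator}\label{sec:analysis}

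\subsection{Orbit decomposition under the product measure}

A \emph{word} is a sequence $\mathbf k=(k_1,\dots,k_N)$ of nonnegative integers, its
\emph{letters}. The functions
\[
 e_\omega:=\prod_{i=1}^N\alpha_{k_i}(X_i)\beta_{l_i}(Y_i),
 \qquad\omega=(\mathbf k,\mathbf l)\text{ a pair of words},
\]
form an orthonormal basis of $L^2((P\otimes Q)^N)$. Rearranging the two words
separately splits the pairs $\omega$ into finite orbits $O$. The functions
$e_O:=|O|^{-1/2}\sum_{\omega\in O}e_\omega$ are orthonormal, and
$\Sym e_\omega=|O|^{-1/2}e_O$ for $\omega\in O$. Therefore, if
$W=\sum_\omega\widehat W(\omega)e_\omega$, then
\begin{equation}\label{eq:orbit}
 \Sym W=\sum_O\Big(|O|^{-1/2}\sum_{\omega\in O}\widehat W(\omega)\Big)e_O .
\end{equation}

The \emph{type} of a word is the sequence $p=(p_1,p_2,\dots)$ in which $p_k$ counts
the occurrences of the letter $k\ge1$. Write $|p|:=\sum_kp_k$ for the number of
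nonzero letters, and $s^p:=\prod_ks_k^{p_k}$. For $|p|\le N$, let $O(p)$ be the orbit
of pairs whose words both have type $p$. Summing geometric series over all finitely
supported $p$ gives
\begin{equation}\label{eq:euler}
 \sum_p\lambda^{|p|}s^{2p}=\prod_{k\ge1}\frac1{1-\lambda s_k^2}<\infty
 \qquad\text{whenever }\lambda\ge1\text{ and }\lambda s_1^2<1 .
\end{equation}

\begin{lemma}\label{lem:DN}
We have $D_N=\sum_{|p|\le N}s^p\,e_{O(p)}$. In particular,
$\E D_N^2\le\prod_{k\ge1}(1-s_k^2)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:svd},
$\Xi=\sum_{\mathbf k}s_{k_1}\cdots s_{k_N}\,e_{(\mathbf k,\mathbf k)}$. If there are
$n$ words of type $p$, then $O(p)$ has $n^2$ elements. Exactly $n$ of them have the
form $(\mathbf k,\mathbf k)$, and each of these has coefficient $s^p$. No other orbit
contains such a pair. Apply \eqref{eq:orbit} to $D_N=\Sym\Xi$, and then
\eqref{eq:euler} with $\lambda=1$.
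\end{proof}

\subsection{Variance bound}\label{sec:key}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $W:=F(X_1,Y_1,\dots,X_m,Y_m)\,D'$, where $D'$ is $D_{N-m}$ computed from the last
$N-m$ pairs (with $D_0=1$). Averaging first over permutations of those variables shows
that $\br F_m=\Sym W$.

Let $\Omega$ be the set of pairs of words with a nonzero letter at each of the $r$
places where $F$ is centered. Since $\alpha_0=\beta_0=1$, the coefficients
$\widehat W(\omega)$ vanish outside $\Omega$. Let $\deg\omega$ be the larger of the
numbers of nonzero letters in the two words of $\omega$. A uniform element of the
orbit $O$ of $\omega$ is obtained by shuffling these words independently. A shuffled
word with $n$ nonzero letters is nonzero at $t$ given places with probability
$\binom nt/\binom Nt\le(n/N)^t$. Hence $|O\cap\Omega|/|O|\le(\deg\omega/N)^r$. By
\eqref{eq:orbit} and the Cauchy--Schwarz inequality,
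\[
 \norm{\Sym W}^2
 =\sum_O\frac1{|O|}\Big(\sum_{\omega\in O\cap\Omega}\widehat W(\omega)\Big)^2
 \le\sum_O\frac{|O\cap\Omega|}{|O|}\sum_{\omega\in O}\widehat W(\omega)^2
 \le N^{-r}\sum_\omega(\deg\omega)^r\,\widehat W(\omega)^2 .
\]

Expand $D'$ by Lemma~\ref{lem:DN}. This writes $W$ as a sum, indexed by $p$, of
functions that involve disjoint sets of basis vectors. The one indexed by $p$ has
squared norm $s^{2p}\norm F^2$, and involves only $\omega$ with
$\deg\omega\le m+|p|$. Therefore
\[
 \norm{\br F_m}^2\le N^{-r}\norm F^2\sum_p(m+|p|)^{2m}s^{2p}.
\]
The last sum is finite by \eqref{eq:euler}, because $s_1<1$ allows us to take
$\lambda>1$.
\end{proof}

\subsection{Limit law of the denominator}

\begin{proof}[Proof of Theorem~\ref{thm:denominator}]
\emph{Step 1. The limit.}
The $k$th factor in \eqref{eq:D} is the density of a standard normal pair with
correlation $s_k$, relative to an independent pair. It has mean $1$ and, by a Gaussian
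integral, second moment $(1-s_k^2)^{-1}$. So the product $M_K$ of the first $K$
factors is a martingale bounded in $L^2$. It converges to $D$ almost surely and in
$L^2$. Together with Lemma~\ref{lem:DN}, this gives
\begin{equation}\label{eq:match}
 \E D=1,\qquad\E D_N^2\le\prod_{k\ge1}(1-s_k^2)^{-1}=\E D^2 .
\end{equation}
The factors are positive and independent, so $\{D=0\}$ is a tail event. Since
$\E D=1$, it has probability $0$.

\emph{Step 2. Convergence.}
Fix $K$. With the notation \eqref{eq:UV}, put $Z_N:=(U_k^N,V_k^N)_{1\le k\le K}$ and
$Z:=(U_k,V_k)_{1\le k\le K}$. For independent samples, $Z_N\to Z$ in law by the
central limit theorem. Under $\mu$ we have
$\E_\mu[\alpha_k(X_1)\beta_l(Y_1)]=s_k\mathbf 1\{k=l\}$. So, by the same theorem, the
limit law of $Z_N$ under $\mu$ has density $M_K$ relative to the law of $Z$.

Let $\phi$ be the bounded continuous function on $\R^{2K}$ with
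$\phi(Z)=\min(M_K,K)$. By \eqref{eq:basic} and the martingale property,
\[
 \E[D_N\phi(Z_N)]=\E_\mu\phi(Z_N)\longrightarrow\E[M_K\phi(Z)]=\E[D\phi(Z)] .
\]
Also $\E\phi(Z_N)^2\to\E\phi(Z)^2$. Expanding the square and using \eqref{eq:match},
we obtain
\[
 \limsup_{N\to\infty}\E\big(D_N-\phi(Z_N)\big)^2
 \le\E D^2-2\,\E[D\phi(Z)]+\E\phi(Z)^2=\E\big(D-\min(M_K,K)\big)^2 .
\]
The right side tends to $0$ as $K\to\infty$, because
$|D-\min(M_K,K)|\le|D-M_K|+(D-K)^+$. For each $K$, $\phi(Z_N)$ converges in law to
$\min(M_K,K)$. The approximation principle now shows that $D_N\to D$ in law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem.
\emph{Probab. Theory Related Fields} \textbf{131} (2005), 528--552.

\bibitem{BM} D.~Banerjee and Z.~Ma. Asymptotic normality and analysis of variance of
log-likelihood ratios in spiked random matrix models. arXiv:1804.00567, 2018.

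\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability Measures},
2nd ed. Wiley, 1999.

\bibitem{Csiszar} I.~Csisz\'ar. $I$-divergence geometry of probability distributions
and minimization problems. \emph{Ann. Probab.} \textbf{3} (1975), 146--158.

\bibitem{DLP} D.~Duan, H.~Lyu and W.~Powell. Poisson contingency tables, Gibbs
permutations, and entropic optimal transport. arXiv:2610.14616, 2026.

\bibitem{GLN} A.~Gonz\'alez-Sanz, J.-M.~Loubes and J.~Niles-Weed. Weak limits of
entropy regularized optimal transport; potentials, plans and divergences.
arXiv:2207.07427, 2022.

\bibitem{HLP} Z.~Harchaoui, L.~Liu and S.~Pal. Asymptotics of discrete Schr\"odinger
bridges via chaos decomposition. \emph{Bernoulli} \textbf{30} (2024).
arXiv:2011.08963.

\bibitem{Janson} S.~Janson. Random regular graphs: asymptotic distributions and
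contiguity. \emph{Combin. Probab. Comput.} \textbf{4} (1995), 369--405.

\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: Proof of
a conjecture by Bai--Hsing and high-dimensional extensions. arXiv:2503.14619, 2025.

\bibitem{OS} A.~Ottolini and S.~Starr. Pal's permanent conjecture: proof for block
uniform matrices. arXiv:2605.25274, 2026.

\bibitem{Pal} S.~Pal. Limiting partition function for the Mallows model: a conjecture
and partial evidence. arXiv:2406.18855, 2024.

\bibitem{RW} R.~W.~Robinson and N.~C.~Wormald. Almost all cubic graphs are
Hamiltonian. \emph{Random Structures Algorithms} \textbf{3} (1992), 117--125.

\bibitem{RT} L.~R\"uschendorf and W.~Thomsen. Note on the Schr\"odinger equation and
$I$-projections. \emph{Statist. Probab. Lett.} \textbf{17} (1993), 369--375.

\bibitem{Tripathi} R.~Tripathi. On the partition function of a class of Mallows
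model. arXiv:2605.03647, 2026.

\end{thebibliography}

\end{document}
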